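\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{reduction}[thm]{Reduction}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\paru}{Parusi\'nski}

\begin{document}

\title[Parusi\'nski's Lemma]{Parusi\'nski's ``Key Lemma'' via Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26C10, 30C10. Secondary 32B20, 32S60}

\begin{abstract}
\paru's ``Key Lemma'', from the theory of Lipschitz stratifications, bounds
the forms $dx_i/x_i$ on $\bbC^n$ by the logarithmic differentials of finitely
many homogeneous symmetric polynomials with integer coefficients. We give a
short elementary proof, in which these polynomials are the coefficients of one
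explicit product of $n$ linear forms. For $n\ge2$ their degrees are at most
$n(n-1)$, and this bound is best possible.
\end{abstract}

\maketitle

\section{Introduction}

A central step in \paru's construction of Lipschitz stratifications of
semianalytic sets is the following estimate for the roots of a polynomial in
terms of their symmetric functions.

\begin{thm}[{\paru~\cite[pp.~202--203]{P}}] \label{thm.main}
Let $n\ge1$. One can find nonzero homogeneous symmetric polynomials
$W_1,\dots,W_N\in\bbZ[x_1,\dots,x_n]$ and a number $M>0$ so that
\begin{equation} \label{e.main}
\Bigl|\frac{dx_i}{x_i}(p,v)\Bigr|\le
M\max_{j=1,\dots,N}\Bigl|\frac{dW_j}{W_j}(p,v)\Bigr|
\qquad (i=1,\dots,n)
\end{equation}
for every $p\in\bbC^n$ at which no denominator vanishes and every
$v\in T_p\bbC^n$.
\end{thm}

We know of two earlier proofs of this ``Key Lemma''. The original one is
in~\cite[Section~6]{P}. Reichstein and Youssin~\cite{RY}, who describe that
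proof as difficult, gave a second one. They use equivariant resolution of
singularities~\cite{RY2} to bring the action of $S_n$ on projective space to a
standard form, and then build local coordinates adapted to the stabilizers.
The version stated above, with integer coefficients and no restriction on $v$,
is their Theorem~1.1. Two related results are the formulas of \paru\ and
Rainer~\cite{PR} for the roots of a polynomial, which also rest on resolution,
and the fact that monotonicity of a valued differential field of
equicharacteristic zero passes to algebraic
extensions~\cite[Chapter~6]{ADH}. None of these results is used here.

Our aim is to derive Theorem~\ref{thm.main} from the product rule and two
elementary inequalities between norms of polynomials. The argument needs no
blowups, no induction and no division into cases. To explain the idea, let
$P(T)=\prod_j(T-x_j)$. One can recover $dx_1$ by differentiating the
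coefficients of $P$ and setting $T=x_1$, but one must then divide by
$\prod_{j\ne1}(x_1-x_j)$, which is small when the roots cluster. We therefore
replace each root $x_i$ by the vector consisting of $x_i$ and the Taylor
coefficients of $P$ of positive order at $x_i$. These vectors never cluster,
provided that they are compared by the ratios of their coordinates
(Lemma~\ref{lem.sep}). The corresponding division then costs only a constant.

The ingredients have classical sources. Telling roots apart by the values of
the derivatives is the idea of Thom's lemma and of the Thom encoding of real
roots~\cite{CR}; Lemma~\ref{lem.sep} is a quantitative complex analogue.
Differentiating the product of the linear forms attached to a finite set of
points (its Chow form), and then making one factor vanish, is a device that
goes back to Kronecker; see~\cite{GLS}. Lemma~\ref{lem.norm}(b) is a weak form
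of Gelfond's inequality; see~\cite[Section~1.6]{BG}.

\section{Preliminaries}

\subsection*{Notational conventions}
We fix $n\ge1$. For $f\in\bbC[x_1,\dots,x_n]$, the number $df(p,v)$ is the
derivative of $f$ at $p=(p_1,\dots,p_n)$ in the direction $v$. For a complex
polynomial $A$ in any number of variables, $\|A\|$ is the sum of the absolute
values of its coefficients. This norm satisfies $\|AB\|\le\|A\|\,\|B\|$.

\subsection*{Two norm inequalities}

\begin{lem} \label{lem.norm}
There is a constant $c>0$, depending only on $n$, such that
\begin{itemize}
\item[(a)] $\|A(T+1)-A(T)\|\ge c\,\|A\|$ for every $A\in\bbC[T]$ with
$\deg A\le n$ and $A(0)=0$;
\item[(b)] $\|\ell_1\cdots\ell_n\|\ge c\,\|\ell_1\|\cdots\|\ell_n\|$ for all
complex linear forms $\ell_1,\dots,\ell_n$ in $n$ variables.
\end{itemize}
\end{lem}

\begin{proof}
By homogeneity we may assume that $\|A\|=1$ and $\|\ell_j\|=1$ for all $j$.
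Each left hand side is then a continuous function on a compact set, so it is
enough to see that it does not vanish. In (a), a periodic polynomial is
constant, and so is zero if $A(0)=0$. In (b), a product of nonzero polynomials
is nonzero.
\end{proof}

\section{Reduction to a problem about linear forms}

We first write down the polynomials. With $P(T)=\prod_{j=1}^n(T-x_j)$, define
$a_{ik}\in\bbZ[x_1,\dots,x_n]$, for $1\le i\le n$ and $0\le k\le n$, by
\begin{equation} \label{e.taylor}
a_{i0}=x_i,\qquad P(x_i+T)=\sum_{k=1}^n a_{ik}T^k .
\end{equation}
In particular, $a_{i1}=\prod_{j\ne i}(x_i-x_j)$ and $a_{in}=1$. No $a_{ik}$ is
the zero polynomial, because $P(x_i+T)=T(T+1)^{n-1}$ when $x_i=1$ and the other
variables are $0$.

\begin{defn} \label{def.C}
Let $t_0,\dots,t_n$ be new variables and put $L_i=\sum_{k=0}^n a_{ik}t_k$. The
polynomials $C_\alpha\in\bbZ[x_1,\dots,x_n]$ are the coefficients in the
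expansion
\begin{equation} \label{e.product}
L_1\cdots L_n=\sum_{\alpha_0+\dots+\alpha_n=n}
C_\alpha\,t_0^{\alpha_0}\cdots t_n^{\alpha_n} .
\end{equation}
\end{defn}

For $n=2$, for instance, the nonzero $C_\alpha$ are $1$, $x_1+x_2$, $x_1x_2$ and
$-(x_1-x_2)^2$.

\begin{prop} \label{prop.est}
Let $p\in\bbC^n$, $v\in T_p\bbC^n$ and $\mu\ge0$. Suppose that $a_{ik}(p)\ne0$
for all $i,k$, and that $|dC_\alpha(p,v)|\le\mu\,|C_\alpha(p)|$ for all
$\alpha$. Then, with $c$ as in Lemma~\ref{lem.norm},
\[
\Bigl|\frac{dx_1}{x_1}(p,v)\Bigr|\le\Bigl(1+\frac{2n}{c}\Bigr)^n\mu .
\]
\end{prop}

\begin{reduction} \label{red}
\emph{Theorem~\ref{thm.main} follows from Proposition~\ref{prop.est}.}

\smallskip
Let $W_1,\dots,W_N$ be the nonzero polynomials among the $C_\alpha$. They are
symmetric, since a permutation of $x_1,\dots,x_n$ permutes $L_1,\dots,L_n$.
They are homogeneous, since $a_{ik}$ is homogeneous of a degree independent of
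$i$, namely $1$ for $k=0$ and $n-k$ for $k\ge1$.

Suppose that no $W_j$ vanishes at $p$. The coefficient of $t_k^n$
in~\eqref{e.product} is $a_{1k}\cdots a_{nk}$, which is one of the $W_j$.
Hence $a_{ik}(p)\ne0$ for all $i,k$. Proposition~\ref{prop.est}, applied with
$\mu=\max_j|(dW_j/W_j)(p,v)|$, gives~\eqref{e.main} for $i=1$ and
$M=(1+2n/c)^n$. Permuting the coordinates gives the other values of $i$.
\qed
\end{reduction}

\section{Conclusion of the proof}

Let $p$, $v$ and $\mu$ be as in Proposition~\ref{prop.est}, and put
\[
r_{jk}=\frac{a_{jk}(p)}{a_{1k}(p)}\qquad(1\le j\le n,\quad 0\le k<n).
\]

\subsection*{Separation of the roots}

\begin{lem} \label{lem.sep}
For every $j\ne1$ we have $\max_k|r_{jk}-1|\ge c$.
\end{lem}

\begin{proof}
The number $h=p_j-p_1$ is nonzero, since $a_{11}(p)\ne0$. Let
$A(T)=\prod_{m=1}^n(p_1+hT-p_m)$. By~\eqref{e.taylor},
\[
A(T)=\sum_{k=1}^n a_{1k}(p)h^kT^k,\qquad
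A(T+1)=\sum_{k=1}^n a_{jk}(p)h^kT^k .
\]
The leading terms agree and $A(0)=0$, so Lemma~\ref{lem.norm}(a) gives
\[
c\,\|A\|\le\sum_{k=1}^{n-1}|r_{jk}-1|\,|a_{1k}(p)h^k|
\le\|A\|\,\max_k|r_{jk}-1| .
\]
It remains to divide by $\|A\|\ne0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm.main}}
By Reduction~\ref{red}, we have to prove Proposition~\ref{prop.est}. Take new
variables $s_0,\dots,s_{n-1}$ and consider the substitution
$t_k\mapsto\tau_k$, where
\[
\tau_k=\frac{s_k}{a_{1k}(p)}\quad(0\le k<n),\qquad
\tau_n=-(s_0+\dots+s_{n-1}).
\]
Since $a_{jn}=1$, it turns $L_j(p)$ and $dL_1(p,v)$ into the linear forms
\[
\ell_j=\sum_{k=0}^{n-1}(r_{jk}-1)\,s_k
\qquad\text{and}\qquad
\lambda=\sum_{k=0}^{n-1}\frac{da_{1k}}{a_{1k}}(p,v)\,s_k ,
\]
respectively. Here $\ell_1=0$, while $\|\ell_j\|\ge c$ for $j\ne1$ by
Lemma~\ref{lem.sep}.

Differentiate~\eqref{e.product} at $p$ in the direction $v$, keeping the $t_k$
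fixed, and then make the substitution. As $\ell_1=0$, only one term of the
product rule survives:
\begin{equation} \label{e.key}
\lambda\,\ell_2\cdots\ell_n=
\sum_\alpha dC_\alpha(p,v)\,\tau_0^{\alpha_0}\cdots\tau_n^{\alpha_n}.
\end{equation}
Now take norms. Using Lemma~\ref{lem.norm}(b) on the left and the hypothesis
on $dC_\alpha$ on the right, we obtain
\begin{align*}
c\,\|\lambda\|\prod_{j=2}^n\|\ell_j\|
&\le\mu\sum_\alpha|C_\alpha(p)|\,
  \|\tau_0\|^{\alpha_0}\cdots\|\tau_n\|^{\alpha_n}\\
&\le\mu\prod_{j=1}^n\Bigl(\sum_{k=0}^n|a_{jk}(p)|\,\|\tau_k\|\Bigr)\\
&=\mu\prod_{j=1}^n\Bigl(\|\tau_n\|+\sum_{k=0}^{n-1}|r_{jk}|\Bigr)
\;\le\;\mu\prod_{j=1}^n\bigl(2n+\|\ell_j\|\bigr).
\end{align*}
The second line is the triangle inequality for the coefficients
of~\eqref{e.product}. The last step uses $\|\tau_n\|\le n$ and
$|r_{jk}|\le1+|r_{jk}-1|$. The factor with $j=1$ in the final product is $2n$,
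so
\[
\|\lambda\|\le\frac{2n}{c}\,\mu\prod_{j=2}^n\Bigl(1+\frac{2n}{\|\ell_j\|}\Bigr)
\le\Bigl(1+\frac{2n}{c}\Bigr)^n\mu .
\]
The coefficient of $s_0$ in $\lambda$ is $(dx_1/x_1)(p,v)$. This proves
Proposition~\ref{prop.est}, and with it Theorem~\ref{thm.main}.
\qed

\subsection*{Complements}
The following remarks are not needed for Theorem~\ref{thm.main}.

\begin{remark}
For $n\ge2$ every $a_{ik}$ has degree at most $n-1$, so our $W_j$ have degree
at most $n(n-1)$. No smaller bound is possible. Indeed, let $W_1,\dots,W_N$ be
any nonzero symmetric polynomials satisfying~\eqref{e.main}, and let
$v=(1,-1,0,\dots,0)$. If $p_1=p_2$, then $dW_j(p,v)=0$ for all $j$ by symmetry,
whereas $dx_1(p,v)=1$. Hence some $W_j$ vanishes identically on the hyperplane
$x_1=x_2$. Being symmetric, it is divisible by $\delta=\prod_{i<m}(x_i-x_m)$.
The quotient is alternating, so it is again divisible by $\delta$. Thus
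$\deg W_j\ge n(n-1)$.
\end{remark}

\begin{remark}
The same argument proves the more general~\cite[Proposition~3.1]{RY}. Let a
finite group $G$ act on an irreducible variety $X$ over a field
$K\subset\bbC$, and let $f\in K(X)$ be nonzero. The assertion is that there are
finitely many nonzero $\beta_j\in K(X)^G$ and a constant $M$ with
$|df/f|\le M\max_j|d\beta_j/\beta_j|$ at all smooth complex points off the
divisors of $f$ and the $\beta_j$.

To see this, substitute the distinct $G$-conjugates $f_1=f,f_2,\dots,f_n$ for
$x_1,\dots,x_n$. The $C_\alpha$ become $G$-invariant; let the $\beta_j$ be
those that remain nonzero. For each $k$ the group permutes
$a_{1k},\dots,a_{nk}$ transitively, so either all of them become zero or none
does. The first case does not occur for $k=0,1,n$. Omit the indices $k$ for
which it occurs from all sums, including those defining $L_i$ and $\tau_n$.
The proof above then applies, with the same $M$, at every smooth point where
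the $f_i$ are regular and no $\beta_j$ vanishes. These points are dense, and
continuity gives the rest.
\end{remark}

\end{document}
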